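# A transfer-matrix proof that genus zero skein algebras are quantized Coulomb branches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allegretti, Kim and Shan proved that the Kauffman bracket skein algebra of a holed sphere is a quantized $K$-theoretic Coulomb branch. We give a short proof. A product of transfer matrices assigns a $q$-difference operator to every link. One interpolation lemma then shows that these operators and the Coulomb branch fill out the same explicit algebra. The proof uses no algebra generators on either side and works over $\mathbb Z$.

## 1. Introduction

### 1.1. The theorem

Fix $n\ge1$ and put
$$\Bbbk=\mathbb Z[A^{\pm1},t_0^{\pm1},\dots,t_{n+1}^{\pm1}],\qquad q^{1/2}=A^{-1}.$$
Let $S$ be an oriented sphere with holes numbered $0,\dots,n+1$. The relative skein algebra $\mathrm{Sk}$ is spanned over $\Bbbk$ by isotopy classes of framed links in $S\times(0,1)$. The relations are the Kauffman bracket relations and the rule that a loop around hole $j$ equals $-t_j-t_j^{-1}$. The product $LL'$ stacks $L$ above $L'$.

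Let $G=\mathrm{SL}_2^{\,n-1}$, let $F$ be the torus with coordinates $t_0,\dots,t_{n+1}$, and let
$$N=\bigoplus_{j=1}^nN_{j-1}\otimes N_j,\qquad N_i=\mathbb C^2 .$$
The $i$th factor of $G$ acts on $N_i$. The torus $F$ acts on $N_0$ with weights $t_0^{\pm1}$, acts on $N_n$ with weights $t_{n+1}^{\pm1}$, and scales the $j$th summand by $t_j$. With $\mathcal O=\mathbb C[[z]]$ and $\mathcal K=\mathbb C((z))$, put
$$\mathrm{Gr}=G_{\mathcal K}/G_{\mathcal O},\qquad \mathcal T=G_{\mathcal K}\times_{G_{\mathcal O}}N_{\mathcal O},\qquad \mathcal R=\{[g,v]\in\mathcal T: gv\in N_{\mathcal O}\}.$$
Let $\mathcal G=(G\times F)_{\mathcal O}\rtimes\mathbb C^*$. The factor $\mathbb C^*$ has coordinate $q^{1/2}$, and acts with weight $q^2$ on $z$ and weight $q$ on $N$. The quantized Coulomb branch [BFN] is the convolution algebra $\mathcal A=K^{\mathcal G}(\mathcal R)$.

**Theorem.** *There is an isomorphism of $\Bbbk$-algebras $\mathrm{Sk}\cong\mathcal A$. Both are isomorphic to the algebra $\mathcal B$ of difference operators defined in (2) below.*

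Tensoring with $\mathbb C$ gives [AKS, Theorem 1.1], where the boundary parameters of the skein algebra are written $\lambda_j$. The monoidal categorification [AKS, Corollary 1.2] follows, because $\mathcal A$ is by definition the Grothendieck ring of $D^b\mathrm{Coh}^{\mathcal G}(\mathcal R)$.

### 1.2. Previous work

Allegretti and Shan [AS] conjectured the isomorphism and proved it for $n=1,2$. The only proof for general $n$ that I know is that of Allegretti, Kim and Shan [AKS]. It has four stages.

1. Find generators of both algebras over the fraction field of $\Bbbk$. On the skein side this starts from a generation theorem of Chen.
2. Represent the skein generators by difference operators, using Jones–Wenzl idempotents, fusion rules, the Detcherry–Santharoubane embedding [DS] and a computation of Marché and Paul.
3. Match these operators with monopole operators of an auxiliary $\mathrm{GL}_2$ quiver theory, of which $\mathcal A$ is a subquotient.
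4. Descend from the fraction field to $\Bbbk$.

### 1.3. What is new

The new ingredient is the transfer-matrix formula (7), which defines the operator of an arbitrary link directly over $\Bbbk$. The formula visibly preserves polynomials. After one change of basis, it also displays the Euler classes of the Coulomb branch. This replaces all four stages above. It also gives the theorem over $\mathbb Z$ and an explicit description of the image of $\mathrm{Sk}$.

No result of [AKS], [AS] or [DS] is used. The outside inputs are:

- Reidemeister moves in a solid torus;
- the classification of arcs in a pair of pants;
- the general facts about equivariant $K$-theory and convolution listed in §3.

Several ideas are borrowed. The equality $\mathcal A=\mathcal B$ is a $K$-theoretic case of a description that Klyuev [K] proves in homology and notes extends to $K$-theory. Earlier related descriptions are in [GKV, SS, T]. We prove the case we need. The bimodule of §4.2 is a multiplicative version of those in Elias's quantum Satake equivalence [E]; compare [CK]. Extreme terms of multicurves in Dehn–Thurston position are used in [DS].

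## 2. A space of difference operators

Let $\Lambda=\Bbbk[X_1^{\pm1},\dots,X_{n-1}^{\pm1}]$, with fraction field $\mathbb F$. Put
$$X_0=t_0,\quad X_n=t_{n+1},\quad \kappa_j=qt_j^{-1},\quad \tau(X)=-X-X^{-1},\quad y_i=\tau(X_i).$$
The group $W=(\mathbb Z/2)^{n-1}$ acts by inverting $X_1,\dots,X_{n-1}$ separately. Its ring of invariants is $M=\Lambda^W=\Bbbk[y_1,\dots,y_{n-1}]$. Let $\Lambda'$ be obtained from $\Lambda$ by inverting all $1-q^{2k}X_i^2$ with $k\in\mathbb Z$ and $0\le i\le n$. We write $\doteq$ for equality up to a unit of $\Bbbk$.

For $\mu\in\mathbb Z^{n-1}$ we always set $\mu_0=\mu_n=0$. Let $D^\mu$ be the $\Bbbk$-automorphism $X_i\mapsto q^{2\mu_i}X_i$ of $\mathbb F$. A *difference operator* is a finite sum $\sum c_\mu D^\mu$ with $c_\mu\in\mathbb F$. Its *leading term* is the nonzero term with lexicographically largest $\mu$.

The $D^\mu$ restrict to distinct ring homomorphisms $M\to\mathbb F$. By linear independence of characters, *a difference operator is determined by its action on $M$.*

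For $\mu\in\mathbb Z^{n-1}$ and $\lambda\in\mathbb Z_{\ge0}^{n-1}$ define
$$E_{j,\mu}=\prod_{\alpha,\beta=\pm1}\ \prod_{0\le p<\alpha\mu_{j-1}+\beta\mu_j}\bigl(1-q^{2p}\kappa_jX_{j-1}^\alpha X_j^\beta\bigr),\qquad E_\mu=\prod_{j=1}^nE_{j,\mu},\tag{1}$$
$$\Delta_\lambda=\prod_{i}\ \prod_{0\le k<2\lambda_i}\bigl(1-q^{2k}X_i^2\bigr).$$
The central object is the $\Bbbk$-module
$$\mathcal B=\Bigl\{\,b=\sum_\mu c_\mu D^\mu\ :\ b(M)\subset M,\ \ c_\mu\in E_\mu\Lambda'\text{ for all }\mu\Bigr\}.\tag{2}$$

Let $I$ be the set of pairs $(\lambda,w)\in\mathbb Z_{\ge0}^{n-1}\times\mathbb Z^{n-1}$ such that $w_i\ge0$ whenever $\lambda_i=0$. Put
$$f_{\lambda,w}=\prod_{\lambda_i>0}X_i^{w_i}\prod_{\lambda_i=0}y_i^{w_i}.$$
For fixed $\lambda$, these form a $\Bbbk$-basis of $\Lambda^{W_\lambda}$, where $W_\lambda$ is the stabilizer of $\lambda$.

**Lemma 1.** *For each $(\lambda,w)\in I$, let $b_{\lambda,w}\in\mathcal B$ have leading term $\doteq f_{\lambda,w}E_\lambda\Delta_\lambda^{-1}D^\lambda$. Then the $b_{\lambda,w}$ form a $\Bbbk$-basis of $\mathcal B$.*

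*Proof.* Their leading terms show that they are linearly independent. Let $0\neq b=\sum c_\mu D^\mu\in\mathcal B$ have leading term $c_\lambda D^\lambda$, and put $f=c_\lambda\Delta_\lambda/E_\lambda$. It suffices to show that $\lambda\in\mathbb Z_{\ge0}^{n-1}$ and $f\in\Lambda^{W_\lambda}$. We can then cancel the leading term and use induction, since the lexicographic order well-orders $\mathbb Z_{\ge0}^{n-1}$.

For $v\in W$, the operators $vbv^{-1}$ and $b$ agree on $M$, so $c_{v\mu}=v(c_\mu)$. Hence $\lambda\in\mathbb Z_{\ge0}^{n-1}$ and $f$ is $W_\lambda$-invariant. Moreover, if $c_\mu\ne0$ and $i$ is the first index with $\mu_i\ne\lambda_i$, then $-\lambda_i\le\mu_i<\lambda_i$.

The operator $b$ sends monomials in the $y_i$ into $\Lambda$. So for every $g\in\Lambda[Y_1,\dots,Y_{n-1}]$,
$$\sum_\mu c_\mu\, g(D^\mu y_1,\dots,D^\mu y_{n-1})\in\Lambda .$$
Take $g=\prod_i\prod_{-\lambda_i\le k<\lambda_i}\bigl(Y_i-\tau(q^{2k}X_i)\bigr)$. Only the term $\mu=\lambda$ survives. Since $\tau(x)-\tau(x')=-x^{-1}(1-x/x')(1-xx')$, we obtain
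$$\rho\,\Delta_\lambda c_\lambda=\rho E_\lambda f\in\Lambda,\qquad\text{where }\rho=\prod_i\prod_{p=1}^{2\lambda_i}(1-q^{2p}).$$
Also $f\in\Lambda'$, by (2). The ring $\Lambda$ is factorial, and the primes inverted in $\Lambda'$ are the $1\pm q^kX_i$. None of them divides $\rho E_\lambda$, so $f\in\Lambda$. ∎

## 3. The Coulomb branch

Let $H$ be the diagonal torus of $G\times F\times\mathbb C^*$. The representation rings of $H$ and $\mathcal G$ are $\Lambda$ and $M$. The weights of $N$ are $q\,t_jX_{j-1}^{\pm1}X_j^{\pm1}$, with independent signs. The $H$-fixed points of $\mathrm{Gr}$ are the $z^\mu=(\mathrm{diag}(z^{\mu_i},z^{-\mu_i}))_i$.

We use the following standard facts. As usual, they are applied to the finite-dimensional approximations that define the $K$-groups.

**(K1)** Restriction from $\mathcal G$-equivariant to $H$-equivariant $K$-theory is injective. Restriction to an invariant open subset is surjective. Pullback along a vector bundle is an isomorphism. A paving by $H$-equivariant affine spaces filters $K^H$, with one quotient $\Lambda$ for each cell. The origin of a representation with weights $\omega$ has class $\prod(1-\omega^{-1})$. See [CG, Chapters 5–6].

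**(K2)** For $a\in\mathcal A$, let $\bar a\in K^{\mathcal G}(\mathrm{Gr})$ be the class whose pullback to $\mathcal T$ is the pushforward of $a$. Then
$$\overline{a*a'}=m_*(\bar a\,\tilde\boxtimes\,\bar a'),$$
where $m:G_{\mathcal K}\times_{G_{\mathcal O}}\mathrm{Gr}\to\mathrm{Gr}$ is multiplication.

Fact (K2) holds for every pair $(G,N)$; see [BFN, Lemma 5.11 and Remark 3.9(3)], and also [FT, §8]. Indeed, by the definition of convolution, the class of $a*a'$ on $\mathcal T$ is obtained by pulling $\bar a\,\tilde\boxtimes\,\bar a'$ back to $G_{\mathcal K}\times_{G_{\mathcal O}}\mathcal T$ and pushing it forward to $\mathcal T$. This last map is the flat base change of $m$ along $\mathcal T\to\mathrm{Gr}$.

**Proposition 2.** *There is an injective $\Bbbk$-algebra homomorphism $\Psi$ from $\mathcal A$ to difference operators, with image $\mathcal B$.*

*Proof.* **Definition.** The Iwahori orbits $C_\mu\ni z^\mu$ pave $\mathrm{Gr}$. Each is an affine space with weights of the form $q^{2k}X_i^{\pm2}$, and $\mathcal R$ is a vector bundle over it. Let $r_\mu\in K^H(\mathcal R)$ be the class of the fibre over $z^\mu$.

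By (K1), $K^H(\mathcal R)$ is free over $\Lambda$, and the image of $r_\mu$ in the quotient belonging to $C_\mu$ is a unit of $\Lambda'$. So the $r_\mu$ form a basis of $\Lambda'\otimes_\Lambda K^H(\mathcal R)$. Write $a\in\mathcal A$ as $\sum g_\mu r_\mu$ with $g_\mu\in\Lambda'$, and set
$$\Psi(a)=\sum_\mu g_\mu E_\mu D^\mu .$$
This map is $\Bbbk$-linear and injective.

**Action on $M$.** Over $z^\mu$, the inclusion $\mathcal R\subset\mathcal T$ is $z^\mu N_{\mathcal O}\cap N_{\mathcal O}\subset z^\mu N_{\mathcal O}$. For a weight vector $v\in N$ of weight $qt_jX_{j-1}^{-\alpha}X_j^{-\beta}$, take the vectors $z^{-p-1}v$ with $0\le p<\alpha\mu_{j-1}+\beta\mu_j$. Together these form a basis of the quotient. Their inverse weights are the monomials in (1). Hence $\bar a=\sum g_\mu E_\mu[z^\mu]$.

A virtual representation $f\in M$ of $\mathcal G$ gives an associated virtual bundle $\mathcal V_f$ on $\mathrm{Gr}$. Its fibre at $z^\mu$ has character $D^\mu f$. Therefore
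$$\Psi(a)f=\chi(\mathrm{Gr},\bar a\otimes\mathcal V_f).$$
The right side is a virtual character of $\mathcal G$, so it lies in $M$. Thus $\Psi(a)\in\mathcal B$.

Now use (K2), the projection formula, and pushforward to the first factor of $G_{\mathcal K}\times_{G_{\mathcal O}}\mathrm{Gr}$:
$$\Psi(a*a')f=\chi\bigl(\bar a\,\tilde\boxtimes\,(\bar a'\otimes\mathcal V_f)\bigr)=\chi\bigl(\bar a\otimes\mathcal V_{\Psi(a')f}\bigr)=\Psi(a)\Psi(a')f .$$
The unit $r_0$ maps to $1$, so $\Psi$ is an algebra homomorphism.

**Surjectivity.** Let $\lambda\in\mathbb Z_{\ge0}^{n-1}$ and $f\in\Lambda^{W_\lambda}$. The stabilizer of $z^\lambda$ in $\mathcal G$ has representation ring $\Lambda^{W_\lambda}$. So the orbit $\mathrm{Gr}^\lambda$ carries an equivariant virtual bundle with fibre $f$ at $z^\lambda$. Pull it back to $\mathcal R|_{\mathrm{Gr}^\lambda}$, and extend it to a class $a$ on the part of $\mathcal R$ over $\overline{\mathrm{Gr}^\lambda}$.

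Only $\mu$ with all $|\mu_i|\le\lambda_i$ occur in $a$. The cell $C_\lambda$ is open in $\overline{\mathrm{Gr}^\lambda}$ and has weights $q^{2k}X_i^2$ for $0\le k<2\lambda_i$. Restricting to it gives
$$g_\lambda=f\Big/\prod_i\prod_{0\le k<2\lambda_i}(1-q^{-2k}X_i^{-2}).$$
The denominator is $\Delta_\lambda$ times a unit of $\Lambda^{W_\lambda}$. So $\Psi(\mathcal A)$ contains a family as in Lemma 1, and hence equals $\mathcal B$. ∎

## 4. Transfer matrices

### 4.1. Arrow diagrams with walls

Realize $S$ as the cylinder $(\mathbb R/\mathbb Z)\times[0,n]$, with oriented coordinates $(\theta,\ell)$, punctured at $(0,j-\frac12)$ for $1\le j\le n$. Let $\gamma_i$ be the circle $\ell=i$. Then $\gamma_0$ and $\gamma_n$ are the loops around holes $0$ and $n+1$. Let $h\in(0,1)$ be the stacking coordinate.

We project links *along the circle direction* $\theta$. Draw $\ell$ increasing upward and $h$ increasing to the left, so that $LL'$ is drawn with $L$ to the left of $L'$. At a crossing, the strand with larger $\theta\in(0,1)$ goes over. Where the link passes through $\theta=0$, mark an arrow in the direction of increasing $\theta$. Diagrams carry the blackboard framing.

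These are the arrow diagrams of Dąbkowski and Mroczkowski [DM, §2]. Ignore the punctures for a moment. By general position, isotopy of links or tangles is generated by planar isotopy, the usual Reidemeister moves, and two more moves:

- two adjacent opposite arrows cancel;
- an arrow passes through a crossing and switches it.

As usual, a curl accounts for a change of framing.

Write $\cup$ and $\cap$ for the cup and cap. Write $\sigma$ for the crossing whose southwest–northeast strand is over, so that the Kauffman relation reads $\sigma^{\pm1}=A^{\pm1}+A^{\mp1}\cup\cap$. Write $\xi_k$ for an upward arrow on strand $k$, and $\xi_k^{-1}$ for a downward arrow. Sliding an arrow around a cap, around a cup, or through a crossing gives
$$\cap\,\xi_1\xi_2=\cap,\qquad \xi_1\xi_2\,\cup=\cup,\qquad \xi_2\,\sigma=\sigma^{-1}\xi_1.\tag{3}$$

Call the lines $\ell=j-\frac12$ *walls*. The punctures impose exactly one restriction: **an arrow may not touch a wall.** The walls cut a link diagram into tangle diagrams $T_0,\dots,T_n$, with $T_i$ in the strip containing $\ell=i$. Each wall meets the link in an even number of points. Isotopy in $S\times(0,1)$ is generated by moves inside the strips, and by passing a cup, cap or crossing through a wall.

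### 4.2. One strip

Let $R=\mathbb Z[A^{\pm1},t_1^{\pm1},\dots,t_n^{\pm1}]$ and $P=R[y]$. Make $B=R[u^{\pm1}]$ a $P$-bimodule by letting $y$ act
$$\text{on the left by }Au+A^{-1}u^{-1},\qquad\text{on the right by }A^{-1}u+Au^{-1}.$$
Let $B_m=B^{\otimes_Pm}$, with $B_0=P$. This is a commutative ring, and we write $u_k$ for $u$ in the $k$th factor. As a left $P$-module, $B$ is free on $1,u$. So $B_m$ is free on the monomials $u^a=u_1^{a_1}\cdots u_m^{a_m}$ with $a\in\{0,1\}^m$.

The defining relation of $B_2$ is $A^{-1}u_1+Au_1^{-1}=Au_2+A^{-1}u_2^{-1}$. It factors as
$$c\,(1-u_1u_2)=0,\qquad c=A^{-1}u_1-Au_2.\tag{4}$$
Let $\partial:B\to P$ be the left $P$-linear map with $\partial1=0$ and $\partial u=-A^{-1}$. Then $\partial u^{-1}=A$. Define
$$\cup(f)=fc,\qquad \cap(g)=\partial\bigl(g(u,u^{-1})\bigr),\qquad \xi_k=\text{multiplication by }u_k,$$
and define crossings by the Kauffman relation.

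**Lemma 3.** *These rules assign a bimodule map $\widehat T:B_m\to B_{m'}$ to each framed tangle $T$ in a strip with $m$ lower and $m'$ upper ends. Composition and juxtaposition correspond to composition and $\otimes_P$. A circle $\gamma_i$ acts on $P$ as multiplication by $y$.*

*Proof.* The left and right actions of $y$ on $B_2$ agree modulo $1-u_1u_2$. Together with (4), this shows that $\cup$ and $\cap$ are bimodule maps. It also gives the first two relations of (3). We have
$$\cap(1)=\cap(u_1u_2)=0,\qquad \cap(u_1)=-A^{-1},\qquad\cap(u_2)=A.\tag{5}$$
Hence $\cap(c)=-A^2-A^{-2}$. Also
$$(\cap\otimes1)(g\otimes c)=g=(1\otimes\cap)(c\otimes g)$$
for $g=1$ and $g=u$, and therefore for all $g\in B$. These are the Temperley–Lieb relations. As in Kauffman's argument, they imply all moves without arrows, with a curl acting by $-A^{\pm3}$.

The last relation of (3), applied to $g\in B_2$, says
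$$g\,c=\bigl(A^{-1}u_2\cap(g)-A\cap(u_1g)\bigr)\,c .$$
Both sides are left $P$-linear in $g$ and depend only on $g$ modulo $1-u_1u_2$. So it suffices to take $g=1$ and $g=u_2$, and both cases follow from (5).

Finally, stack $\gamma_i$ above a straight strand and resolve the single crossing seen in the projection to $S$. This gives $\gamma_i\otimes1=A\xi_1+A^{-1}\xi_1^{-1}$. The right side is the left action of $y$ on $B$, which is faithful. So $\widehat{\gamma_i}=y$. ∎

We will use the two *hooks* $\xi_1\cup$ and $\cap\,\xi_1^{-1}$. From $u^2=A^{-1}yu-A^{-2}$ and the definition of $\cap$,
$$\xi_1\cup:\ 1\mapsto-A^{-3}+A^{-2}y\,u_1-A\,u_1u_2,\qquad\quad \cap\,\xi_1^{-1}:\ 1\mapsto A,\quad u_1\mapsto0,\quad u_1u_2\mapsto A.\tag{6}$$

### 4.3. The operator of a link

The *transfer matrix* $[T]$ of a tangle has entries in $\mathrm{End}_R(P)$. It is defined by moving a polynomial from right to left:
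$$\widehat T(u^a\cdot f)=\sum_b[T]_{ba}(f)\cdot u^b\qquad(f\in P).$$
If $m$ strands cross wall $j$, let $Q_j$ be the diagonal matrix
$$Q_j\,u^a=\kappa_j^{\,|a|-m/2}\,u^a,\qquad |a|=a_1+\dots+a_m .$$
For a link diagram $L$ with pieces $T_0,\dots,T_n$, let the entries of $[T_i]$ act on the variable $y_i$, and put
$$Z(L)=[T_n]\,Q_n\,[T_{n-1}]\cdots[T_1]\,Q_1\,[T_0]\ \in\ \mathrm{End}_R\,R[y_0,\dots,y_n].\tag{7}$$

**Proposition 4.** *$Z$ is an invariant of framed links in $S\times(0,1)$. It satisfies $Z(LL')=Z(L)Z(L')$ and the defining relations of $\mathrm{Sk}$.*

*Proof.* Lemma 3 handles the Kauffman relations and the moves inside a strip.

Let $U$ be a cup, cap or crossing, with straight strands beside it. By (4) and (5), $\widehat U$ acts on the monomials $u^a$ by a matrix $\underline U$ with entries in $R$, and it preserves $|a|-m/2$. So $\underline U$ commutes with $Q_j$. Since $\widehat U$ is a bimodule map, $[UT]=\underline U[T]$ and $[TU]=[T]\underline U$. Thus $U$ may pass through a wall, and $Z$ is an invariant.

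Moving $f$ first through $T'$ and then through $T$ gives
$$[T\otimes T']_{bb',aa'}=[T]_{ba}\circ[T']_{b'a'}.$$
Entries from different strips commute, and $Q_j$ respects tensor products. Hence $Z(LL')=Z(L)Z(L')$.

It remains to evaluate the boundary loops. By Lemma 3, $Z(\gamma_0)=y_0=\tau(t_0)$ and $Z(\gamma_n)=y_n=\tau(t_{n+1})$.

Represent the loop around puncture $j$ by a small circle in a plane $\theta=h-\text{const}$. Both $\partial_h$ and $\partial_\theta$ are transverse to this plane, so the surface framing equals the blackboard framing. The diagram is $\xi_1\cup$ below wall $j$ and $\cap\,\xi_1^{-1}$ above it. By (6), its value is
$$-A^{-2}\kappa_j^{-1}-A^2\kappa_j=-t_j-t_j^{-1}.\qquad∎$$

## 5. Diagonalizing the transfer matrices

Fix a strip $i$ and an even number $m$. Extend the left scalars of $B_m$ along $P\to\mathbb F$, $y\mapsto y_i$. This gives an $\mathbb F$-algebra $V_m$ with basis $u^a$. We use this basis to identify the vector spaces $V_m$ of different strips.

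For $\epsilon\in\{\pm1\}^m$, put $s_k=\epsilon_1+\dots+\epsilon_k$ and
$$x_k=(q^{s_{k-1}}X_i)^{\epsilon_k},\qquad \mathrm{ev}_\epsilon(u_k)=-A^{-1}x_k,\qquad \pi_\epsilon=\prod_{k=1}^m\frac{1+Ax_ku_k}{1-x_k^2}\in V_m .$$
Under $\mathrm{ev}_\epsilon$, the left and right actions of $y$ on the $k$th factor become $\tau(q^{s_{k-1}}X_i)$ and $\tau(q^{s_k}X_i)$. So $\mathrm{ev}_\epsilon$ is a well-defined $\mathbb F$-algebra homomorphism $V_m\to\mathbb F$.

Clearly $\mathrm{ev}_\epsilon(\pi_\epsilon)=1$. If $\eta\ne\epsilon$, then $\mathrm{ev}_\eta$ kills the factor of $\pi_\epsilon$ at the first place where $\eta$ and $\epsilon$ differ. Thus the $\pi_\epsilon$ form a basis of orthogonal idempotents, dual to the $\mathrm{ev}_\epsilon$.

Call $s_m/2$ the *charge* of $\epsilon$, and let $\Pi^i_s$ project onto the span of the $\pi_\epsilon$ of charge $s$. This span is the eigenspace of the right action of $y$ with eigenvalue $\tau(q^{2s}X_i)$. These eigenvalues are distinct, so every $\widehat T$ commutes with $\Pi^i_s$. By the definition of $[T]$,
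$$[T](f)=\sum_s f\bigl(\tau(q^{2s}X_i)\bigr)\,\widehat T\,\Pi_s^i .$$
If $T$ meets some horizontal line in $2r$ points, then only $|s|\le r$ contribute. In the two end strips, therefore, only $s=0$ contributes.

Substituting into (7), we see that $Z(L)$ is the restriction of the difference operator
$$\Phi(L)=\sum_{\mu\in\mathbb Z^{n-1}}c_\mu D^\mu,\qquad c_\mu=\widehat T_n\Pi^n_{\mu_n}\,Q_n\,\widehat T_{n-1}\Pi^{n-1}_{\mu_{n-1}}\cdots Q_1\,\widehat T_0\Pi^0_{\mu_0}.\tag{8}$$

**Proposition 5.** *$\Phi$ defines a $\Bbbk$-algebra homomorphism $\mathrm{Sk}\to\mathcal B$.*

*Proof.* Difference operators are $\Bbbk$-linear, and $R[y_0,\dots,y_n]$ spans $M$ over $\Bbbk$. So $\Phi(L)$ preserves $M$ and is determined by $Z(L)$. By Proposition 4, $\Phi$ is a homomorphism on $\mathrm{Sk}$.

To show that $c_\mu\in E_\mu\Lambda'$, compute (8) in the bases $\pi_\epsilon$. The entries $\mathrm{ev}_\eta(\widehat T_i\pi_\epsilon)$ lie in $\Lambda'$.

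At wall $j$, take $\epsilon$ of charge $\mu_{j-1}$ in strip $j-1$, and $\eta$ of charge $\mu_j$ in strip $j$. Use primes for the quantities attached to $\eta$. Since $\kappa_j^{m/2}Q_j$ substitutes $\kappa_ju_k$ for $u_k$, the matrix entry is
$$\mathrm{ev}_\eta(Q_j\pi_\epsilon)=\kappa_j^{-m/2}\prod_{k=1}^m\frac{1-\kappa_jx_kx'_k}{1-x_k^2}.\tag{9}$$

Fix signs $\alpha,\beta$. The integers $p_k=(\alpha s_k+\beta s_k')/2$ form a walk from $0$ to $\alpha\mu_{j-1}+\beta\mu_j$, with steps $0$ or $\pm1$. For each $p$ with $0\le p<\alpha\mu_{j-1}+\beta\mu_j$, some step $k$ goes from $p$ to $p+1$. At that step $(\epsilon_k,\eta_k)=(\alpha,\beta)$, and the $k$th numerator in (9) is
$$1-q^{2p}\kappa_jX_{j-1}^\alpha X_j^\beta .$$
Different triples $(\alpha,\beta,p)$ use different steps. So $E_{j,\mu}$ is a subproduct of the numerator of (9). Multiplying over the walls gives $c_\mu\in E_\mu\Lambda'$. ∎

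## 6. Standard links

Let $(\lambda,w)\in I$. For $1\le j\le n$ we define a diagram $U_j$ in the region $j-1\le\ell\le j$, with $2\lambda_{j-1}$ lower ends and $2\lambda_j$ upper ends. It consists of $2\min(\lambda_{j-1},\lambda_j)$ straight strands, followed on the right by $d_j=|\lambda_{j-1}-\lambda_j|$ hooks side by side.

- If $\lambda_{j-1}>\lambda_j$, each hook is $\cap\,\xi_1^{-1}$, placed above the wall with its legs running down through it.
- If $\lambda_{j-1}<\lambda_j$, each hook is $\xi_1\cup$, placed below the wall with its legs running up through it.

On $S$, a hook is an arc that turns around puncture $j$.

The *standard link* $L_{\lambda,w}$ is obtained by joining $U_1,\dots,U_n$. At level $\ell=i$ we insert $\xi_1^{w_i}$ if $\lambda_i>0$, and $w_i$ copies of $\gamma_i$ if $\lambda_i=0$.

**Lemma 6.** *The standard links span $\mathrm{Sk}$ over $\Bbbk$.*

*Proof.* We use induction on the number of points in which a link $L$ meets the annuli $\gamma_i\times(0,1)$. Call a link *smaller* if it has fewer such points.

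Resolve the crossings of the projection to $S$, and remove trivial and boundary loops. This adds no intersection points, so we may assume that $L$ is a multicurve on $S$.

The $\gamma_i$ cut $S$ into pairs of pants $\Sigma_1,\dots,\Sigma_n$. If an arc of $L\cap\Sigma_j$ cuts off a disc, then $L$ is isotopic to a smaller link. Assume this does not happen, and put $2\lambda_i=|L\cap\gamma_i|$. A closed component of $L\cap\Sigma_j$ is then parallel to some $\gamma_i$ with $\lambda_i=0$.

An essential simple arc in a pair of pants is determined up to isotopy by the boundary components containing its ends [FM, Proposition 2.2]. So each arc of $L\cap\Sigma_j$ is isotopic to a straight strand or a hook. Hooks of the two kinds cannot be disjoint on $\Sigma_j$. Hence $L\cap\Sigma_j$ has the same number of arcs of each type as $U_j$.

Since these arcs are disjoint on $\Sigma_j$, we may lift them to distinct heights $h$ in any order, and then straighten each at its own height. This carries them to $U_j$, while their ends move in the boundary annuli. So, up to a framing factor, $L$ is obtained by joining the $U_j$ with copies of $\gamma_i$ where $\lambda_i=0$, and with annular braids where $\lambda_i>0$.

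By (3), an annular braid is a word in crossings and $\xi_1^{\pm1}$. In $\sigma^{\pm1}=A^{\pm1}+A^{\mp1}\cup\cap$, the second term gives a smaller link. Modulo smaller links, each braid is therefore a unit times a power of $\xi_1$. ∎

**Lemma 7.** *The leading term of $\Phi(L_{\lambda,w})$ is $\doteq f_{\lambda,w}E_\lambda\Delta_\lambda^{-1}D^\lambda$.*

*Proof.* The diagram has $2\lambda_i$ strands at level $i$. So only $\mu$ with all $|\mu_i|\le\lambda_i$ occur in (8).

Take $\mu=\lambda$, and move each projector $\Pi^i_{\lambda_i}$ to level $i$. There it projects onto the single vector $\pi_+$, where $+$ denotes the all-plus sequence. On this vector $\xi_1$ acts by $-A^{-1}X_i$. If $\lambda_i=0$, then $\gamma_i$ acts by $y_i$. Writing $U_j^-$ and $U_j^+$ for the parts of $U_j$ below and above the wall, we get
$$c_\lambda\doteq f_{\lambda,w}\prod_{j=1}^n\phi_j,\qquad \phi_j=\mathrm{ev}_+\bigl(\widehat U_j^+\,\kappa_j^{m/2}Q_j\,\widehat U_j^-\pi_+\bigr),$$
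where $m=2\max(\lambda_{j-1},\lambda_j)$ is the number of strands crossing wall $j$.

View $\phi_j$ as a polynomial in $\kappa_j$ over $\mathbb Q(A,X_{j-1},X_j)$. It has degree at most $m$. By the proof of Proposition 5, it is divisible by $E_{j,\lambda}$. But $E_{j,\lambda}$ has constant term $1$ and degree
$$(\lambda_{j-1}+\lambda_j)+|\lambda_{j-1}-\lambda_j|=m.$$
Hence $\phi_j=\phi_j(0)\,E_{j,\lambda}$.

At $\kappa_j=0$, the matrix $\kappa_j^{m/2}Q_j$ keeps only the coefficient of the monomial $1$. Denote this coefficient by $\mathrm{ct}$. Then
$$\phi_j(0)=\mathrm{ct}(\widehat U_j^-\pi_+)\cdot\mathrm{ev}_+(\widehat U_j^+1).$$
By (6), each hook $\cap\,\xi_1^{-1}$ contributes $A$ to the second factor. Appending a hook $\xi_1\cup$ on the right multiplies $\mathrm{ct}$ by $-A^{-3}$. Indeed, the other two terms in (6) contain a new variable $u_k$, and moving $y$ to the left affects only earlier tensor factors. Therefore
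$$\phi_j(0)\doteq\mathrm{ct}(\pi_+)=\prod_{0\le k<2\lambda_{j-1}}(1-q^{2k}X_{j-1}^2)^{-1}.$$
Multiplying over $j$ gives $\prod_j\phi_j\doteq E_\lambda/\Delta_\lambda$. ∎

**Proof of the Theorem.** By Proposition 5 and Lemmas 7 and 1, the operators $\Phi(L_{\lambda,w})$ form a $\Bbbk$-basis of $\mathcal B$. By Lemma 6, the $L_{\lambda,w}$ span $\mathrm{Sk}$. A linear map that sends a spanning family to a basis is bijective, so $\Phi:\mathrm{Sk}\to\mathcal B$ is an isomorphism. By Proposition 2,
$$\Psi^{-1}\circ\Phi:\ \mathrm{Sk}\longrightarrow K^{\mathcal G}(\mathcal R)$$
is an isomorphism of $\Bbbk$-algebras. ∎

**Example.** Let $\lambda$ be the $i$th unit vector. Then $L_{\lambda,0}$ is the curve around holes $i$ and $i+1$. Keeping the units in Lemma 7 gives the leading coefficient
$$C(X_i)=-q^{-1}t_it_{i+1}\,\frac{\prod_{\pm}(1-\kappa_iX_{i-1}^{\pm1}X_i)(1-\kappa_{i+1}X_{i+1}^{\pm1}X_i)}{(1-X_i^2)(1-q^2X_i^2)} .$$
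Formula (6) gives the value of the operator on $1\in M$. With $W$-symmetry, this determines the operator:
$$\Phi(L_{\lambda,0})=C(X_i)(D^\lambda-1)+C(X_i^{-1})(D^{-\lambda}-1)-q^{-1}t_it_{i+1}-q\,t_i^{-1}t_{i+1}^{-1}.$$
This is the Askey–Wilson operator obtained from fusion rules in [AKS, §3.5], up to the symmetry $t_j\mapsto t_j^{-1}$ of $\mathrm{Sk}$.

## References

- [AKS] D. G. L. Allegretti, H. K. Kim, P. Shan, *Monoidal categorification of genus zero skein algebras*, arXiv:2505.13332.
- [AS] D. G. L. Allegretti, P. Shan, *Skein algebras and quantized Coulomb branches*, arXiv:2401.06737.
- [BFN] A. Braverman, M. Finkelberg, H. Nakajima, *Towards a mathematical definition of Coulomb branches of 3-dimensional $\mathcal N=4$ gauge theories, II*, Adv. Theor. Math. Phys. 22 (2018), 1071–1147.
- [CG] N. Chriss, V. Ginzburg, *Representation Theory and Complex Geometry*, Birkhäuser, 1997.
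- [CK] S. Cautis, J. Kamnitzer, *Quantum K-theoretic geometric Satake*, arXiv:1509.00112.
- [DM] M. K. Dąbkowski, M. Mroczkowski, *KBSM of the product of a disk with two holes and $S^1$*, Topology Appl. 156 (2009); arXiv:0808.3782.
- [DS] R. Detcherry, R. Santharoubane, *An embedding of skein algebras of surfaces into quantum tori from Dehn–Thurston coordinates*, arXiv:2205.03291.
- [E] B. Elias, *Quantum Satake in type A: part I*, arXiv:1403.5570.
- [FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.
- [FT] M. Finkelberg, A. Tsymbaliuk, *Multiplicative slices, relativistic Toda and shifted quantum affine algebras*, arXiv:1708.01795.
- [GKV] V. Ginzburg, M. Kapranov, E. Vasserot, *Residue construction of Hecke algebras*, Adv. Math. 128 (1997).
- [K] D. Klyuev, *Residue construction of quantized Coulomb branches*, arXiv:2608.01379.
- [SS] G. Schrader, A. Shapiro, *$K$-theoretic Coulomb branches of quiver gauge theories and cluster varieties*, arXiv:1910.03186.
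- [T] C. Teleman, *The rôle of Coulomb branches in 2D gauge theory*, J. Eur. Math. Soc. 23 (2021).
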